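# Borel CNED sets are determined by their compact subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $E\subset\mathbb R^n$ is CNED if the conformal modulus of the curves joining two continua is carried by the curves that meet $E$ in countably many points. Necessary and sufficient conditions for this property have been available only for closed sets and for sets whose closure has measure zero. We prove a capacitability theorem for all Borel sets: the modulus of the curves that meet $E$ countably is the infimum of the same quantity over the compact subsets of $E$. Consequently, a Borel set is CNED if and only if it contains no compact set that is non-removable for continuous $W^{1,n}$ functions. We also extend Ntalampekos' perturbation criterion to Borel sets. Combined with the recently announced characterization of conformal removability, our theorem identifies the Borel exceptional sets for the metric definition of quasiconformality in the plane with the CNED sets. The proof uses Borel determinacy, and the theorem fails for general null sets.

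## 1. Introduction

### 1.1. Definitions

Let $n\ge2$. We use the terminology of Ntalampekos [N2]. We write $\Gamma(F_1,F_2;\Omega)$ for the family of paths joining $F_1$ to $F_2$ in an open set $\Omega$, and omit $\Omega$ when $\Omega=\mathbb R^n$. For a set $E$, let $\mathcal F_0(E)$ be the family of paths whose trace meets $E$ at most in the endpoints. Let $\mathcal F_\sigma(E)$ be the family of paths whose trace meets $E$ in a countable set. The symbol $\mathcal F_*$ stands for either family.

We write $E\in *NED(\Omega)$ if
$$\operatorname{Mod}_n\Gamma(F_1,F_2;\Omega)=\operatorname{Mod}_n\big(\Gamma(F_1,F_2;\Omega)\cap\mathcal F_*(E)\big)$$
for all disjoint non-empty continua $F_1,F_2\subset\Omega$. For $\Omega=\mathbb R^n$ this defines the class $NED$ when $*=0$ and the class $CNED$ when $*=\sigma$. If the two sides are only required to be uniformly comparable, we obtain the weak classes $*NED^w$.

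### 1.2. Properties of negligible sets

Closed negligible sets are well understood. Closed $NED$ sets were introduced by Ahlfors and Beurling [AB], and they are the removable sets for $W^{1,n}$ by a theorem of Vodopyanov and Goldshtein [VG]. Ntalampekos [N3] recently proved that compact $CNED$ sets are the removable sets for continuous $W^{1,n}$ functions.

However, the class $CNED$ was introduced in [N1] to describe exceptional sets for pointwise conditions, and these sets are rarely closed. Much less is known about them. The main criterion of [N2] requires that $E$ be closed or that $\overline E$ have measure zero. The union theorem of [N2] reaches $F_\sigma$ sets, and to our knowledge there was no characterization even for $G_\delta$ sets. Our main result reduces the theory of Borel sets to that of compact sets.

**Theorem 1.1.** *Let $E\subset\mathbb R^n$ be a Borel set and let $F_1,F_2$ be disjoint non-empty compact sets. Then*
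$$\operatorname{Mod}_n\big(\Gamma(F_1,F_2)\cap\mathcal F_*(E)\big)=\inf_K\,\operatorname{Mod}_n\big(\Gamma(F_1,F_2)\cap\mathcal F_*(K)\big),$$
*where $K$ ranges over the compact subsets of $E$. In particular, $E$ is $CNED$ (resp. $NED$) if and only if all of its compact subsets are.*

We prove the formula in every compact metric measure space and for every exponent $1<p<\infty$; see Corollary 3.5.

The closest earlier result is [N3, Theorem 1.3], where $*=\sigma$, the set $E$ is compact, and $K$ ranges over its totally disconnected compact subsets. Together with that result and the variational formula for compact sets [N3, Theorem 1.2], Theorem 1.1 gives, for every Borel set $E$,
$$\operatorname{Mod}_n\big(\Gamma(F_1,F_2)\cap\mathcal F_\sigma(E)\big)=\inf_{K,u}\int_{\mathbb R^n\setminus K}|\nabla u|^n .$$
Here $K\subset E$ is compact and totally disconnected, and $u\colon\mathbb R^n\to[0,1]$ is continuous, lies in $W^{1,n}(\mathbb R^n\setminus K)$, and equals $0$ on $F_1$ and $1$ on $F_2$.

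Next, we extend the criterion of [N2, Theorem 4.1] to Borel sets, including dense ones. Condition (VI) below is Conclusion B of that theorem.

**Theorem 1.2.** *For a Borel set $E\subset\mathbb R^n$ the following are equivalent.*

(I) *$E\in *NED(\Omega)$ for every open set $\Omega$.*

(II) *$E\in *NED$.*

(III) *$E\in *NED^w$.*

(IV) *There are $t,\phi>0$ such that every point has a neighborhood in which all disjoint non-degenerate continua with $\operatorname{dist}(F_1,F_2)\le t\min_i\operatorname{diam}F_i$ satisfy $\operatorname{Mod}_n(\Gamma(F_1,F_2)\cap\mathcal F_*(E))\ge\phi$.*

(V) *Every compact subset of $E$ is $*NED$.*

(VI) *For each non-negative Borel function $\rho\in L^n_{\rm loc}(\mathbb R^n)$, almost every path $\gamma$ with distinct endpoints has the following property. For each $\varepsilon>0$ and each neighborhood $U$ of $|\gamma|$, there is a simple path $\widetilde\gamma\in\mathcal F_*(E)$ in $U$ with the same endpoints as $\gamma$ such that*
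$$\ell(\widetilde\gamma)\le\ell(\gamma)+\varepsilon\qquad\text{and}\qquad\int_{\widetilde\gamma}\rho\,ds\le\int_\gamma\rho\,ds+\varepsilon .$$

### 1.3. Exceptional sets

Let $\operatorname{Lip}u(x)=\limsup_{y\to x}|u(y)-u(x)|/|y-x|$. A compact set $K$ is *removable for continuous $W^{1,n}$ functions* if every continuous function on $\mathbb R^n$ that lies in $W^{1,n}(\mathbb R^n\setminus K)$ lies in $W^{1,n}(\mathbb R^n)$.

**Theorem 1.3.** *For a Borel set $E\subset\mathbb R^n$ the following are equivalent.*

(i) *$E$ is $CNED$.*

(ii) *Every continuous function $u\colon\mathbb R^n\to\mathbb R$ with $\operatorname{Lip}u<\infty$ on $\mathbb R^n\setminus E$ and $\operatorname{Lip}u\in L^n(\mathbb R^n\setminus E)$ lies in $W^{1,n}_{\rm loc}(\mathbb R^n)$.*

(iii) *Every compact subset of $E$ is removable for continuous $W^{1,n}$ functions.*

Let $H_f$ denote the metric distortion of a homeomorphism $f$. Call $E$ *exceptional* if every homeomorphism $f$ of $\mathbb R^n$ with $\sup_{x\notin E}H_f(x)<\infty$ is quasiconformal. Gehring [Ge] showed that sets of $\sigma$-finite $(n-1)$-measure are exceptional; see [HK, KK] for later developments. The main theorem of [N1] implies that all $CNED$ sets are exceptional. In the plane we obtain the converse.

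**Theorem 1.4.** *Assume that conformally removable compact subsets of the plane are $CNED$, as stated in [N3, Theorem 1.5]. Then, for a Borel set $E\subset\mathbb R^2$, the following are equivalent.*

(i) *$E$ is $CNED$.*

(ii) *$E$ is exceptional.*

(iii) *Every compact subset of $E$ is conformally removable.*

We state the assumption explicitly because its proof in [N3] relies on a result announced in [Op]. No other result of this paper depends on it.

### 1.4. Examples of negligible and non-negligible sets

**Corollary 1.5.**

(i) *If $f\colon\Omega\to\mathbb R^n$ is a quasiconformal embedding and $E\subset\Omega$ is a Borel $*NED$ set, then $f(E)\in *NED$.*

(ii) *The union of a Borel $*NED$ set and a closed $*NED$ set is $*NED$.*

(iii) *If the projection of $E\subset\mathbb R^n$ to each coordinate hyperplane has $(n-1)$-measure zero, then $E\in NED$.*

Part (i) was proved in [N2, Corollary 4.2] for relatively compact sets that are closed or have closure of measure zero. Under the assumption of (iii), [N2, Theorem 6.6] gives $E\in NED^w$ when $n=2$.

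Theorem 1.1 is not a case of Choquet's capacitability theorem. The proof of [N2, Theorem 1.9] writes a compact set that is not $CNED$ as the union of a Borel $NED$ set and countably many compact $NED$ sets. By (ii), this set is an increasing union of Borel $NED$ sets. Thus the set function in Theorem 1.1 is not continuous along increasing unions.

Lebesgue measurability cannot replace the Borel assumption.

**Proposition 1.6.** *There is a set $E\subset\mathbb R^n$ of measure zero that is not $CNED^w$, although all of its compact subsets are countable.*

### 1.5. Method and open problems

We use a game. One player subdivides a flow into smaller and smaller pieces, and the other selects a piece to be examined next. A winning strategy for the second player yields a compact subset of $E$ that obstructs the flow. A winning strategy for the first yields a path that meets $E$ countably. Martin's theorem [Ma] says that one of the two strategies exists.

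The use of games to prove regularity goes back to Mycielski and Świerczkowski [MS] for Lebesgue measure and to Davis [Da] for the perfect set property. Two additional ingredients are needed here. The second player must allow errors in the weak topology, which makes both strategies finitely branching. The first player may mark part of the flow at each step, which accounts for the countably many intersection points.

We make no claim about quasiconformal removability in dimensions $n\ge3$. We also do not know whether Theorem 1.1 holds for analytic sets, or whether it can be proved without determinacy.

## 2. Preliminaries

### 2.1. Paths and modulus

The trace and length of a path are denoted by $|\gamma|$ and $\ell(\gamma)$. The families $\mathcal F_*(E)$ and the modulus $\operatorname{Mod}_p$ are defined in any metric measure space. A property holds for *almost every path* if it fails only on a family of modulus zero, and we include the unrectifiable paths in such families.

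The trace of a path with distinct endpoints contains a simple path with the same endpoints. If $\widetilde\gamma$ is simple and its trace is covered, up to a countable set, by the traces of countably many rectifiable paths $\gamma_i$, then
$$\int_{\widetilde\gamma}\rho\,ds\le\sum_i\int_{\gamma_i}\rho\,ds\tag{2.1}$$
for every Borel function $\rho\ge0$. Indeed, the left side is the integral of $\rho$ over $|\widetilde\gamma|$ with respect to Hausdorff $1$-measure.

Let $Z$ be a compact metric space with a finite Borel measure $\mu$, let $1<p<\infty$, and let $q=p/(p-1)$. For a family $\Sigma$ of finite Borel measures on $Z$, the modulus $\operatorname{Mod}_p\Sigma$ is the infimum of $\int\rho^p\,d\mu$ over Borel functions $\rho\ge0$ with $\int\rho\,d\lambda\ge1$ for all $\lambda\in\Sigma$. The next lemma combines the continuity of modulus along increasing unions with the duality theorem of Ambrosio, Di Marino and Savaré.

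**Lemma 2.1** ([ADS, Proposition 2.2 and Theorem 5.1]). *Let $\Sigma_1\subset\Sigma_2\subset\cdots$ be weak\* compact families with $0<\phi<\operatorname{Mod}_p\bigcup_J\Sigma_J<\infty$. Then there are $J$, a probability measure $\pi$ on $\Sigma_J$, and $h\in L^q(\mu)$ such that*
$$\int\lambda\,d\pi(\lambda)=h\mu\qquad\text{and}\qquad\|h\|_q\le\phi^{-1/p}.$$

### 2.2. Known properties of negligible sets

**Theorem 2.2** ([N2, Theorem 4.1]). *In the notation of Theorem 1.2:*

(a) *The implications* (VI) $\Rightarrow$ (I) $\Rightarrow$ (II) $\Rightarrow$ (III) $\Rightarrow$ (IV) *hold for all sets.*

(b) *A compact set satisfying* (IV) *is $*NED$.*

(c) *Let $K$ be a compact $*NED$ set and let $\rho\in L^n_{\rm loc}(\mathbb R^n)$ be a non-negative Borel function. For almost every path $\gamma$ with distinct endpoints and every $\varepsilon>0$, there are a simple path $\widetilde\gamma\in\mathcal F_*(K)$ with the same endpoints and countably many paths $\gamma_i$ such that*
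$$|\widetilde\gamma|\subset|\gamma|\cup\bigcup_i|\gamma_i|\qquad\text{and}\qquad\sum_i\int_{\gamma_i}\rho\,ds<\varepsilon .$$

**Lemma 2.3.** *Let $E\in *NED$ and let $g\in L^n_{\rm loc}(\mathbb R^n)$ be a non-negative Borel function. Any two continua that join the boundary spheres of the ring $\{r\le|x-z|\le2r\}$ can be joined by a possibly constant path $\eta\in\mathcal F_*(E)$ with*
$$\int_\eta g\,ds\le C\|g\|_{L^n(B(z,Cr))},\qquad C=C(n).$$

*Proof.* We may assume that the continua are disjoint. By [Vä, Theorem 10.12] and the assumption on $E$, the paths of $\mathcal F_*(E)$ joining them have modulus at least $c(n)>0$. The estimate now follows from [N2, Lemma 3.7(ii)]. ∎

### 2.3. Games

Two players alternately choose moves from an arbitrary set, and a player who has no legal move loses. Suppose that the set of infinite plays won by Player I is Borel in the product of the discrete topologies. Then one of the players has a winning strategy [Ma]; see [Ke, Theorem 20.5].

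Trees are rooted, and $|t|$ denotes the level of a node $t$. A *subtree* is a set of nodes closed under taking ancestors, and a *branch* is always infinite. We use König's lemma, which says that an infinite finitely branching tree has a branch. We also use Mazur's theorem, which says that the weak closure of a subset of a Banach space lies in the norm closure of its convex hull.

## 3. Reduction to compact subsets

**Theorem 3.1.** *Let $(Z,d)$ be a compact metric space with a finite Borel measure $\mu$, and let $1<p<\infty$. Let $E\subset Z$ be Borel, let $F_1,F_2\subset Z$ be disjoint non-empty compact sets, and let $g\colon Z\to[1,\infty]$ be lower semicontinuous. For $\theta>0$, denote by $\Gamma_\theta$ the family of rectifiable paths from $F_1$ to $F_2$ with $\int_\gamma g\,ds\le\theta$. Suppose that*
$$\inf\big\{\operatorname{Mod}_p(\Gamma_\theta\cap\mathcal F_*(K)):K\subset E\text{ compact}\big\}>0.\tag{3.1}$$
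*Then $\Gamma_{\theta'}\cap\mathcal F_*(E)\neq\emptyset$ for every $\theta'>\theta$.*

### 3.1. Initial setup

After rescaling the metric, we may assume that $\theta<\theta'=1$.

We may also assume that $F_i=\{x_i\}$, that $x_i\notin E$, and that $\mu(\{x_i\})=0$ for $i=1,2$. To see this, remove $F_1\cup F_2$ from $E$, restrict $\mu$ to the complement of $F_1\cup F_2$, and collapse each $F_i$ to a point $x_i$. Set $g(x_i)=1$. The quotient metric agrees locally with $d$ outside $F_1\cup F_2$. Paths project to the quotient, and admissible functions on the quotient pull back to admissible functions of the same norm. Hence (3.1) is preserved.

Conversely, a rectifiable path from $x_1$ to $x_2$ in the quotient has a subpath that meets these two points only at its ends. This subpath has finite length, so it lifts to a path from $F_1$ to $F_2$ in $Z$. Thus the conclusion in the quotient implies the conclusion in $Z$.

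Fix $\phi>0$ smaller than the infimum in (3.1), and set $\nu=\mu+\delta_{x_1}+\delta_{x_2}$. Choose continuous functions $1\le g_0\le g_1\le\cdots$ converging pointwise to $g$.

For $k\ge1$, let $\mathcal B_k$ be the family of closed balls of radius $2^{1-k}$ centered at the points of a finite $2^{-k}$-net. Every set of diameter at most $2^{-k}$ lies in one of these balls. A *cell of level $k$* is a non-empty intersection $Q=B_1\cap\dots\cap B_k$ with $B_i\in\mathcal B_i$. The cell of level $0$ is $Z$. We regard the level as part of the data of a cell, and set $\kappa(Q)=\min_Qg_k$.

### 3.2. The game

A *state* of a cell $Q$ of level $k$ is a triple $S=(a,b,c)\in L^q(\nu)\times L^q(\nu)\times[0,\theta]$ with the following properties.

(S1) The functions $a,b$ are non-negative, vanish outside $Q$, have equal integrals, and have norm at most $2^{k+1}\phi^{-1/p}+1$.

(S2) $\int w\,(b-a)\,d\nu\le c$ for every $\kappa(Q)$-Lipschitz function $w$ on $Q$.

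The *mass* of $S$ is $M(S)=\int a\,d\nu$. One should think of $S$ as a claim that $a$ can be transported to $b$ inside $Q$ at cost $c$. The states of $Q$ form a weakly compact set $\mathcal S(Q)$, which we equip with the weak topology.

A *label* for $Q$ is a pair $i=(B,e)$, where $B\in\mathcal B_{k+1}$ meets $Q$ and $e\in\{\text{old},\text{new}\}$. When $*=0$, only new labels are allowed. A *splitting* of $S$ assigns to each label $i=(B,e)$ a state $S_i=(a_i,b_i,c_i)$ of the cell $Q\cap B$, in such a way that
$$\sum_i(b_i-a_i)=b-a,\qquad\sum_ic_i\le c,\qquad\sum_{i\text{ old}}M(S_i)\le M(S).\tag{3.2}$$

Round $k$ begins with a cell $Q_k$ of level $k$ and a compact set $N_k\subset\mathcal S(Q_k)$. Initially $Q_0=Z$, and $N_0$ consists of the states with $a=\chi_{\{x_1\}}$ and $b=\chi_{\{x_2\}}$. The moves in round $k$ are as follows.

- Player I chooses a state $S\in N_k$ and a splitting $(S_i)$ of $S$.
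- Player II chooses a label $i=(B,e)$, sets $Q_{k+1}=Q_k\cap B$, and chooses a compact neighborhood $N_{k+1}$ of $S_i$ in $\mathcal S(Q_{k+1})$. All states in $N_{k+1}$ must have positive mass.

In an infinite play the cells shrink to a point, the *limit* of the play. Player II wins such a play if the limit lies in $E$ and she has chosen infinitely many new labels. Otherwise Player I wins. The limit depends continuously on the play, so the game is Borel and hence determined.

### 3.3. Strategies for Player II

**Lemma 3.2.** *Player II has no winning strategy.*

*Proof.* Suppose that she has one.

**Construction of a compact set.** Consider a position, consistent with the strategy, at which Player I is to move. His legal moves form a compact, possibly empty, subset of a finite product of spaces of states. To each move the strategy gives a reply $(i,N)$. The moves whose $i$-th state lies in the interior of $N$ form an open set, which contains the given move. Choose finitely many moves for which these open sets cover all legal moves. Declare the positions reached after these moves and their replies to be the children of the given position.

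Starting from the initial position, we obtain a finitely branching tree $T$. Each node $t$ has a cell $Q_t$ and a set of states $N_t$, and the following holds.

(P) For every splitting $(S_i)$ of a state in $N_t$, there is a child $t'$ of $t$, reached by some label $i$, such that $S_i\in N_{t'}$.

Every branch of $T$ is a play won by Player II. Therefore the set $K$ of limits of branches is a compact, possibly empty, subset of $E$.

Moreover, by König's lemma, for each $j\ge1$ only finitely many nodes have fewer than $j$ new labels in their history. Choose $k_j\geq1$ larger than the levels of all these nodes, and set $\delta_j=2^{-k_j-j-2}$.

**Construction of a random path.** Suppose first that $*=\sigma$. For $J\ge1$, let $\mathcal C_J$ be the set of tuples $(\ell,\gamma,s_1,\dots,s_J)$ satisfying the following conditions.

- The path $\gamma\colon[0,\ell]\to Z$ is $1$-Lipschitz, joins $x_1$ to $x_2$, and satisfies $\int_0^\ell g(\gamma(s))\,ds\le\theta$.
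- The points $s_j$ lie in $[0,\ell]$.
- We have $\operatorname{dist}(\gamma(s),K)\ge1/J$ whenever $s$ lies in none of the intervals $I_j=[s_j-\delta_j,s_j+\delta_j]$, $j\le J$.

For $*=0$ we use the same definition without the points $s_j$ and the intervals $I_j$. In either case $\mathcal C_J$ is compact, by the Arzelà–Ascoli theorem and the lower semicontinuity of $g$. Let $\Sigma_J$ be the corresponding compact family of measures $\gamma_\#(ds)$. These families increase with $J$.

Take a path in $\Gamma_\theta\cap\mathcal F_*(K)$ and replace it by a simple path $\gamma$ in its trace, with the same endpoints and parametrized by arclength. The set $\gamma^{-1}(K)$ is compact and countable, and it is empty if $*=0$. List its points as $s_1,s_2,\dots$, repeating points or adding arbitrary ones if necessary. Finitely many of the intervals $(s_j-\delta_j,s_j+\delta_j)$ cover $\gamma^{-1}(K)$. Hence $\gamma$ occurs in $\mathcal C_J$ for all large $J$.

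By (2.1) and (3.1), it follows that $\operatorname{Mod}_p\bigcup_J\Sigma_J>\phi$. This modulus is finite because $\ell\ge d(x_1,x_2)$. Apply Lemma 2.1, and lift the resulting measure through the continuous surjection $\mathcal C_J\to\Sigma_J$. We obtain $J$, a random element of $\mathcal C_J$, and a function $h$ with $\|h\|_q\le\phi^{-1/p}$, such that
$$\mathbb E\int_0^\ell f(\gamma(s))\,ds=\int fh\,d\mu$$
for all Borel functions $f\ge0$.

Let $\xi$ be independent of this element and uniform in $[0,1)$. For $k\ge1$, the grid $\xi+2^{-k}\mathbb Z$ cuts $[0,\ell]$ into closed intervals, which we call *pieces of level $k$*. The only piece of level $0$ is $[0,\ell]$. We now condition on the event that
$$I_j\cap(\xi+2^{-k_j}\mathbb Z)=\emptyset\quad\text{for all }j\le J.\tag{3.3}$$
This event has probability at least $1-\sum_j2\delta_j2^{k_j}\ge1/2$. For $*=0$ no conditioning is needed.

Let $\mathcal A$ be a measurably chosen random collection of pieces of level $k$ whose images lie in a fixed cell $Q$ of level $k$. Define $S(\mathcal A)=(a,b,c)$ by
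$$a\nu=\mathbb E\sum_{[s,s']\in\mathcal A}\delta_{\gamma(s)},\qquad b\nu=\mathbb E\sum_{[s,s']\in\mathcal A}\delta_{\gamma(s')},\qquad c=\mathbb E\sum_{[s,s']\in\mathcal A}\int_s^{s'}g(\gamma(r))\,dr .$$
Averaging over $\xi$ shows that the first two measures are bounded by $2^{k+1}h\mu+\delta_{x_1}$ and $2^{k+1}h\mu+\delta_{x_2}$, respectively. This gives (S1). Condition (S2) holds because $\gamma$ is $1$-Lipschitz and $g\ge\kappa(Q)$ on $Q$. Also $c\le\theta$. Thus $S(\mathcal A)$ is a state of $Q$.

**Following the tree.** We construct a branch $(t_k)$ of $T$ and collections $\mathcal A_k$ of pieces of level $k$. Denoting by $n_k$ the number of new labels in the history of $t_k$, we require that:

1. the images of the pieces of $\mathcal A_k$ lie in $Q_{t_k}$;
2. $S(\mathcal A_k)\in N_{t_k}$;
3. the pieces of $\mathcal A_k$ are disjoint from $I_j$ for all $j\le\min\{n_k,J\}$.

Start with the root and $\mathcal A_0=\{[0,\ell]\}$. Given $t_k$ and $\mathcal A_k$, set $j=n_k+1$, so that $k+1\le k_j$. Subdivide the pieces of $\mathcal A_k$ into pieces of level $k+1$. Assign each subpiece to the first ball of $\mathcal B_{k+1}$ that contains its image. Call the subpiece old if $*=\sigma$, $j\le J$, and it contains $s_j$. Otherwise call it new.

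If $*=\sigma$ and $j\le J$, then by (3.3) exactly one piece of level $k+1$ meets $I_j$, and that piece contains $s_j$. So each piece of $\mathcal A_k$ has at most one old subpiece, and the new subpieces are disjoint from $I_j$.

Group the subpieces according to their labels. The states of these groups form a splitting of $S(\mathcal A_k)$. Indeed, the contributions of the cutting points cancel, the costs add up, and the number of old subpieces is at most the number of pieces. By (P), one of the groups has its state in $N_{t'}$ for a child $t'$ with the corresponding label. Take this child as $t_{k+1}$ and this group as $\mathcal A_{k+1}$. Conditions 1–3 persist.

The cells $Q_{t_k}$ shrink to a point of $K$, and $n_k\to\infty$. By condition 3, for large $k$ the images of the pieces of $\mathcal A_k$ have distance at least $1/J$ from $K$. By condition 2, the collection $\mathcal A_k$ is non-empty with positive probability. This contradicts condition 1 once $\operatorname{diam}Q_{t_k}<1/J$. ∎

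### 3.4. Strategies for Player I

By Lemma 3.2 and determinacy, Player I has a winning strategy. Fix one, and set $\varepsilon=(1-\theta)/5$.

We construct a new finitely branching tree $T$ with weights. Its nodes are positions that are consistent with this strategy and end with a move of Player I. The root $o$ is his first move and has weight $1$.

Suppose that a node $t$ of weight $\omega_t$ ends with a state $S$ of a cell $Q_t$ and a splitting $(S_i)$. Fix a label $i$ with $M(S_i)>0$. The legal choices of a neighborhood of $S_i$ form a neighborhood base, and for each of them the strategy selects a state in that neighborhood. Hence $S_i$ lies in the weak closure of the selected states. By Mazur's theorem, some finite convex combination of them is as close to $S_i$ in norm as we wish.

The positions that correspond to the terms of this combination are declared children of $t$. Their weights are $\omega_t$ times the coefficients. We do this for every label of positive mass, and call a child old or new according to its label.

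Put $(a_t,b_t,c_t)=\omega_tS$ and $M_t=\omega_tM(S)$. Each level of $T$ is finite. By (3.2), we can therefore choose the approximations, level by level, so that
$$\Big\|b_t-a_t-\sum_{t'}(b_{t'}-a_{t'})\Big\|_{L^1(\nu)}\le\varepsilon_t,\qquad\sum_{t'}c_{t'}\le c_t+\varepsilon_t,\qquad\sum_{t'\text{ old}}M_{t'}\le M_t+\varepsilon_t.\tag{3.4}$$
Here $t'$ ranges over the children of $t$, and $\sum_{t\in T}\varepsilon_t\le\varepsilon$. The weighted triples still satisfy (S2). Every branch of $T$ is a play won by Player I.

For a subtree $L\subset T$, set
$$Z(L)=\bigcap_{j\ge0}\ \bigcup_{t\in L,\ |t|=j}Q_t .$$
By König's lemma, this is the set of limits of the branches of $L$. Let $\mathcal L$ be the set of subtrees $L$ such that $Z(L)$ contains the trace of a path of $\Gamma_1$.

The set $\mathcal L$ is compact in $\{0,1\}^T$. Indeed, convergent subtrees eventually agree with their limit on each level. Moreover, the associated paths have a subsequence converging to a path of $\Gamma_1$, by the Arzelà–Ascoli theorem and the lower semicontinuity of $g$.

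The next lemma finds a path when a toll is charged for each node that the path uses.

**Lemma 3.3.** *Let $\tau_t\ge0$, $t\in T$, be numbers of which only finitely many are non-zero. Suppose that $\tau_o=0$ and $\sum_t\tau_tM_t\le\varepsilon$. Then there exists $L\in\mathcal L$ with $\sum_{t\in L}\tau_t<1$.*

*Proof.* Fix $k\geq1$ larger than the levels of all nodes with $\tau_t\ne0$. Let $|t|\le k$. A *$t$-chain* from $x$ to $y$ consists of points $x=y_0,\dots,y_N=y$ and nodes $t_1,\dots,t_N$ of level $k$, each equal to or descending from $t$, such that $y_{i-1},y_i\in Q_{t_i}$. We allow $N=0$. The *price* of the chain is
$$\sum_{i=1}^N\kappa(Q_{t_i})\,d(y_{i-1},y_i)+\sum_r\tau_r .$$
In the last sum, $r$ ranges over the proper descendants of $t$ that equal some $t_i$ or are ancestors of some $t_i$. Each such $r$ is counted once.

Let $d_t(x,y)\in[0,\infty]$ be the infimum of the prices. The function $d_t$ is symmetric and satisfies the triangle inequality. For each child $t'$ of $t$ with $|t'|\le k$ we have
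$$d_t\le d_{t'}+\tau_{t'}.\tag{3.5}$$
There are countably many sequences of nodes, so the sets $\{d_t<r\}$ are $\sigma$-compact.

Call $w\colon Z\to[0,1]$ a *$t$-potential* if all sets $\{w<r\}$ are $\sigma$-compact and $w(y)\le w(x)+d_t(x,y)$ for all $x,y$. We claim that every $t$-potential satisfies
$$\int w\,(b_t-a_t)\,d\nu\le C_t:=c_t+2\sum_{r\succeq t}\varepsilon_r+\sum_{r\succ t}\tau_rM_r,\tag{3.6}$$
where $r\succ t$ means that $r$ is a proper descendant of $t$.

If $|t|=k$, then $w$ is $\kappa(Q_t)$-Lipschitz on $Q_t$, and (3.6) follows from (S2). Let $|t|<k$, and suppose that the claim holds for the children of $t$. For each child $t'$ define
$$w_{t'}(y)=\inf_{x\in Z}\big(w(x)+d_{t'}(x,y)\big).$$
This is a $t'$-potential, since its strict sublevel sets are projections of $\sigma$-compact sets. By (3.5), we have $0\le w-w_{t'}\le\tau_{t'}$. Hence
$$\int w\,(b_{t'}-a_{t'})\,d\nu\le\int w_{t'}(b_{t'}-a_{t'})\,d\nu+\tau_{t'}M_{t'}\le C_{t'}+\tau_{t'}M_{t'}.$$
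Summing over the children and using the first two inequalities of (3.4) proves (3.6).

Apply (3.6) at the root, with $w=\min\{1,d_o(x_1,\cdot)\}$. We obtain $w(x_2)\le\theta+3\varepsilon<1$. Thus, for every large $k$, there is an $o$-chain from $x_1$ to $x_2$ of price at most $\theta+4\varepsilon<1$. Let $L_k$ be the subtree formed by its nodes and their ancestors. Along a subsequence, $L_k$ converges to a subtree $L$, and $\sum_{t\in L}\tau_t<1$.

It remains to pass to the limit in the chains, which we do as in [Er]. Let $\ell_k=\sum_id(y_{i-1},y_i)\le1$. Define a step function $\gamma_k\colon[0,1]\to Z$ that takes the values $y_{i-1}$ on consecutive intervals of lengths $d(y_{i-1},y_i)/\ell_k$, with $\gamma_k(1)=x_2$. Then
$$d(\gamma_k(s),\gamma_k(s'))\le\ell_k|s-s'|+2^{2-k}.$$
Along a further subsequence, $\ell_k\to\ell$ and $\gamma_k$ converges uniformly to an $\ell$-Lipschitz path $\gamma$ from $x_1$ to $x_2$. For fixed $j$, the uniform continuity of $g_j$ and the inequality $g_j\le g_k$ for $k\ge j$ give
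$$\int_\gamma g_j\,ds\le\ell\int_0^1g_j(\gamma(s))\,ds\le\liminf_{k\to\infty}\sum_i\kappa(Q_{t_i})\,d(y_{i-1},y_i)\le1 .$$
By monotone convergence, $\gamma\in\Gamma_1$.

Finally, for fixed $j$ and large $k$, the chain lies in the closed set $\bigcup_{t\in L,|t|=j}Q_t$. Hence $|\gamma|\subset Z(L)$, and $L\in\mathcal L$. ∎

**Lemma 3.4.** *There exists $L\in\mathcal L$ in which only countably many branches have finitely many new labels.*

*Proof.* For $s\in T$ and $j>|s|$, let $D_s(j)$ be the set of descendants of $s$ of level $j$ that are reached from $s$ through old labels only. By the last inequality of (3.4),
$$\sum_{t\in D_s(j)}M_t\le M_s+\varepsilon .$$
Choose $\lambda_s>0$ with $\sum_{s\in T}\lambda_s(M_s+\varepsilon)\le\varepsilon$. Define continuous functions on $\mathcal L$ by
$$\Phi_j(L)=\sum_{|s|<j}\lambda_s\,\#\big(L\cap D_s(j)\big),\qquad j\ge1 .$$
Every finite convex combination of the $\Phi_j$ has the form $L\mapsto\sum_{t\in L}\tau_t$, with $\tau$ as in Lemma 3.3. So every such combination is less than $1$ at some point of $\mathcal L$.

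Suppose that $\Phi_j\to\infty$ at every point of $\mathcal L$. By dominated convergence, $\min\{\Phi_j,2\}\to2$ weakly in $C(\mathcal L)$. By Mazur's theorem, some convex combination of the $\Phi_j$ then exceeds $1$ everywhere, which is a contradiction. Hence there is $L\in\mathcal L$ with $\liminf_j\Phi_j(L)<\infty$.

If $L$ has $N$ distinct branches that pass through a node $s$ and have only old labels afterwards, then $\Phi_j(L)\ge N\lambda_s$ for all large $j$. So each node $s$ lies on only finitely many such branches. Since $T$ is countable, the lemma follows. ∎

*Proof of Theorem 3.1.* Take $L$ as in Lemma 3.4. Every branch of $L$ is won by Player I, so a branch with infinitely many new labels has its limit outside $E$. Thus $Z(L)\cap E$ is countable. If $*=0$, all labels are new and $Z(L)\cap E$ is empty. Since $Z(L)$ contains a path of $\Gamma_1$, the theorem is proved. ∎

### 3.5. The modulus formula

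**Corollary 3.5.** *Let $Z,\mu,p,E,F_1,F_2$ be as in Theorem 3.1, and let $\Gamma$ be the family of paths in $Z$ from $F_1$ to $F_2$. Then*
$$\operatorname{Mod}_p(\Gamma\cap\mathcal F_*(E))=\inf\big\{\operatorname{Mod}_p(\Gamma\cap\mathcal F_*(K)):K\subset E\text{ compact}\big\}.$$

*Proof.* The inequality $\le$ follows from monotonicity. For the converse, let $\rho$ be admissible for $\Gamma\cap\mathcal F_*(E)$. By the Vitali–Carathéodory theorem, it suffices to consider the case in which $\rho$ is lower semicontinuous and $\rho\ge\delta$ for some $\delta>0$.

Let $g=\rho/\delta$ and $0<t<1$. By admissibility, $\Gamma_{\theta'}\cap\mathcal F_*(E)=\emptyset$ for $\theta'<1/\delta$. Theorem 3.1 therefore gives
$$\inf_K\operatorname{Mod}_p(\Gamma_{t/\delta}\cap\mathcal F_*(K))=0 .$$
The function $\rho/t$ is admissible for $\Gamma\setminus\Gamma_{t/\delta}$. By subadditivity,
$$\inf_K\operatorname{Mod}_p(\Gamma\cap\mathcal F_*(K))\le t^{-p}\int\rho^p\,d\mu .$$
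Now let $t\to1$ and take the infimum over $\rho$. ∎

*Proof of Theorem 1.1.* Suppose that $F_1\cup F_2\subset B(0,R_0)$, and let $R>R_0$. The paths of $\Gamma(F_1,F_2)$ that leave $\overline B(0,R)$ have $n$-modulus at most $c(n)(\log(R/R_0))^{1-n}$. Apply Corollary 3.5 with $Z=\overline B(0,R)$ and $p=n$, and let $R\to\infty$. ∎

## 4. Criteria for negligibility

We first perturb paths without fixing their endpoints exactly.

**Lemma 4.1.** *Let $E\subset\mathbb R^n$ be a Borel set whose compact subsets are all $*NED$. Let $g\colon\mathbb R^n\to[1,\infty]$ be a lower semicontinuous function in $L^n_{\rm loc}(\mathbb R^n)$, and let $F_1,F_2$ be disjoint non-empty compact sets. Then almost every $\gamma\in\Gamma(F_1,F_2)$ satisfies*
$$\int_\gamma g\,ds\ge D:=\inf\Big\{\int_\beta g\,ds:\beta\in\Gamma(F_1,F_2)\cap\mathcal F_*(E)\text{ rectifiable}\Big\}.$$

*Proof.* Let $0<\theta<D$, and let $\Gamma'$ be the family of rectifiable paths in $\Gamma(F_1,F_2)$ with $\int_\gamma g\,ds<\theta$. It suffices to show that $\operatorname{Mod}_n\Gamma'=0$. Since $g\ge1$, we may define $\Gamma_\theta$ in a closed ball $Z$ that contains $F_2$ and the closed $\theta$-neighborhood of $F_1$.

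Let $K\subset E\cap Z$ be compact, and let $\rho\in L^n(Z)$ be admissible for $\Gamma_\theta\cap\mathcal F_*(K)$. Extend $\rho$ by zero, and apply Theorem 2.2(c) to $\rho+g$. By (2.1), for almost every $\gamma\in\Gamma'$ and every small $\varepsilon>0$, there is $\widetilde\gamma\in\Gamma_\theta\cap\mathcal F_*(K)$ with
$$1\le\int_{\widetilde\gamma}\rho\,ds\le\int_\gamma\rho\,ds+\varepsilon .$$
Hence $\operatorname{Mod}_n(\Gamma_\theta\cap\mathcal F_*(K))\ge\operatorname{Mod}_n\Gamma'$ for every $K$. If $\operatorname{Mod}_n\Gamma'>0$, then Theorem 3.1 gives $D\le\theta$, a contradiction. ∎

*Proof of Theorem 1.2.* Condition (IV) passes to subsets, so (IV) $\Rightarrow$ (V) by Theorem 2.2(b). In view of Theorem 2.2(a), it remains to prove (V) $\Rightarrow$ (VI). By Theorem 1.1 we have $E\in *NED$, so Lemma 2.3 is available. The gluing below follows that in [N3, Lemma 2.4].

Given $\rho$, choose lower semicontinuous functions $\rho_m\ge\rho$ with $\|\rho_m-\rho\|_n\le2^{-m}$. By Fuglede's lemma, almost every path satisfies $\int_\gamma\rho_m\,ds\to\int_\gamma\rho\,ds<\infty$.

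Apply Lemma 4.1 to all functions $1+\rho_m/l$, where $m,l\in\mathbb N$, and to all pairs of disjoint closed balls with rational centers and radii. This gives countably many exceptional families, to which we add the one from Fuglede's lemma. We discard every path whose trace contains a simple path from one of these families. By (2.1), the discarded family has modulus zero.

It now suffices to consider a simple path $\gamma\colon[0,\ell]\to\mathbb R^n$, parametrized by arclength, none of whose subpaths is exceptional. Let $\varepsilon>0$ be so small that $U$ contains the $10\varepsilon$-neighborhood of $|\gamma|$. Choose $m$ and then $l$ so that
$$\int_\gamma\rho_m\,ds<\int_\gamma\rho\,ds+\varepsilon\qquad\text{and}\qquad\frac1l\int_\gamma\rho_m\,ds<\varepsilon .$$
Set $g=1+\rho_m/l$ and $\delta=\varepsilon/l$.

Choose an increasing sequence $(t_j)_{j\in\mathbb Z}$ in $(0,\ell)$ that tends to $0$ and $\ell$ at its two ends. Write $z_j=\gamma(t_j)$ and $\gamma_j=\gamma|_{[t_j,t_{j+1}]}$. By refining the sequence, we may assume that
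$$\sum_j|z_{j+1}-z_j|>\ell-\delta\qquad\text{and}\qquad\int_{\gamma_j}g\,ds<\varepsilon\ \text{ for all }j.$$
Next, choose $r_j>0$ so small that consecutive balls $\overline B(z_j,2r_j)$ are disjoint and
$$2\sum_jr_j<\delta,\qquad C\sum_j\|g\|_{L^n(B(z_j,Cr_j))}<\delta,$$
where $C$ is the constant of Lemma 2.3.

Each $z_j$ lies in a closed rational ball contained in $B(z_j,r_j)$. By Lemma 4.1, there is a simple path $\beta_j\in\mathcal F_*(E)$ from $B(z_j,r_j)$ to $B(z_{j+1},r_{j+1})$ with
$$\int_{\beta_j}g\,ds\le\int_{\gamma_j}g\,ds+2^{-|j|}\delta .$$
Both $\beta_{j-1}$ and $\beta_j$ cross the ring $\{r_j\le|x-z_j|\le2r_j\}$, and none of their endpoints lies in it. Lemma 2.3 provides a path $\eta_j\in\mathcal F_*(E)$ that joins their traces at points of this ring. We have
$$\sum_j\int_{\beta_j}g\,ds+\sum_j\int_{\eta_j}g\,ds\le\int_\gamma g\,ds+4\delta\qquad\text{and}\qquad\sum_j\ell(\beta_j)\ge\ell-2\delta.\tag{4.1}$$

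Concatenate the paths $\eta_j$ with the subpaths of the $\beta_j$ between the junction points. The lengths are summable, so we obtain a path from $\gamma(0)$ to $\gamma(\ell)$. It lies in $U$ by the choice of $\varepsilon$. It also lies in $\mathcal F_*(E)$. For $*=0$, this uses that the junction points are interior points of the $\beta_j$ and hence lie outside $E$.

Let $\widetilde\gamma$ be a simple path in its trace with the same endpoints. The first inequality of (4.1) gives $\ell(\widetilde\gamma)\le\ell+5\varepsilon$. Subtracting the second inequality from the first and multiplying by $l$ gives
$$\int_{\widetilde\gamma}\rho\,ds\le\int_\gamma\rho_m\,ds+6l\delta\le\int_\gamma\rho\,ds+7\varepsilon .$$
Since $\varepsilon$ is arbitrarily small, (VI) follows. ∎

## 5. Exceptional sets

*Proof of Theorem 1.3.* By [N3, Theorem 1.1], a compact set is $CNED$ if and only if it is removable for continuous $W^{1,n}$ functions. Thus (i) $\Leftrightarrow$ (iii) follows from Theorem 1.1.

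Assume (i), let $u$ be as in (ii), and set $\rho=\operatorname{Lip}u$ outside $E$ and $\rho=0$ on $E$. Let $\beta\in\mathcal F_\sigma(E)$ be a simple rectifiable path parametrized by arclength. Outside a countable set of parameters,
$$\operatorname{Lip}(u\circ\beta)\le\rho\circ\beta<\infty .$$
If a real function of one variable has pointwise Lipschitz constant at most $c$ on a set, then it increases the outer measure of that set by a factor of at most $c$. Hence the interval $u(|\beta|)$ has length at most $\int_\beta\rho\,ds$.

By Theorem 1.2(VI), almost every path $\gamma$ from $x$ to $y$ therefore satisfies
$$|u(x)-u(y)|\le\int_\gamma\rho\,ds .$$
In particular, this holds for all subsegments of almost every line parallel to a coordinate axis. So $u$ is absolutely continuous on these lines, with partial derivatives bounded by $\rho\in L^n(\mathbb R^n)$. This proves (ii).

Finally, suppose that (iii) fails. Then there are a compact set $K\subset E$ and a continuous function $u\in W^{1,n}(\mathbb R^n\setminus K)$ that is not in $W^{1,n}_{\rm loc}(\mathbb R^n)$. Take a locally finite smooth partition of unity $(\psi_i)$ on $\mathbb R^n\setminus K$ with compact supports. Choose mollifications $v_i$ of $\psi_iu$ whose supports are compact and locally finite in $\mathbb R^n\setminus K$, and such that
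$$\|v_i-\psi_iu\|_\infty+\|v_i-\psi_iu\|_{W^{1,n}(\mathbb R^n)}<2^{-i}.$$
The function $v=u+\sum_i(v_i-\psi_iu)$ is continuous on $\mathbb R^n$, is smooth outside $K$, and has $n$-integrable gradient there. Since $v-u\in W^{1,n}(\mathbb R^n)$, it is not in $W^{1,n}_{\rm loc}(\mathbb R^n)$. Thus (ii) fails. ∎

*Proof of Theorem 1.4.* The implication (i) $\Rightarrow$ (ii) is contained in the main theorem of [N1].

Assume (ii), and let $K\subset E$ be compact. A homeomorphism that is quasiconformal outside $K$ has bounded metric distortion there, so it is quasiconformal by (ii). Thus $K$ is quasiconformally removable. In the plane this is equivalent to conformal removability; see [Yo].

Finally, (iii) and the assumption of the theorem imply that all compact subsets of $E$ are $CNED$. Theorem 1.1 then gives (i). ∎

## 6. Examples

*Proof of Corollary 1.5.* In each case, by Theorem 1.1, it suffices to consider compact subsets.

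(i) The set $f(E)$ is Borel. Each of its compact subsets is the image of a compact subset of $E$, and so it is $*NED$ by [N2, Corollary 4.2].

(ii) Let $E$ be the Borel set, let $F$ be the closed set, and let $K\subset E\cup F$ be compact. Then $K$ is the union of $K\cap F$ and the compact sets $\{x\in K:\operatorname{dist}(x,F)\ge1/j\}\subset E$, $j\in\mathbb N$. Countable unions of closed $*NED$ sets are $*NED$ by [N2, Theorem 1.2].

(iii) The set $E$ is contained in a Borel set with the same property, so we may assume that it is Borel. Let $K\subset E$ be compact. Almost every line parallel to a coordinate axis misses $K$. By the characterization of Sobolev functions through absolute continuity on lines, $K$ is removable for $W^{1,n}$. Hence $K\in NED$ by [VG]; see also [N2, Section 2.5]. ∎

*Proof of Proposition 1.6.* Let $B\subset\mathbb R^n$ be a Bernstein set, so that both $B$ and its complement meet every uncountable compact set. Let $C\subset[1,2]$ be a Cantor set of length zero, and define
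$$E=\{x\in B:|x|\in C\}.$$
Then $E$ has measure zero and all of its compact subsets are countable.

A path joining the spheres $|x|=1/2$ and $|x|=3$ meets $\{x:|x|\in C\}$ in an uncountable compact set. That set contains uncountably many disjoint Cantor sets, and each of them meets $B$. Hence no such path lies in $\mathcal F_\sigma(E)$. The family of these paths has positive modulus, so $E\notin CNED^w$. ∎
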